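\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem (physical version)}
\newtheorem*{thmB}{Main Theorem (dynamical version)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\WB}{\mathcal W^s(\mathcal B)}
\newcommand{\WT}{\mathcal W^s(\mathcal T)}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\smallsetminus}
\newcommand{\di}{\partial}

\begin{document}

\title[Lee-Yang zeros for the diamond lattice]{Lee-Yang zeros for the diamond lattice:\\ a short proof of the Bleher-Lyubich-Roeder theorem}
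\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleher, Lyubich and Roeder described the limiting distribution of Lee-Yang zeros for the Diamond Hierarchical Lattice at all temperatures, together with the dynamics of the renormalization map on the Lee-Yang cylinder. We give a short, self-contained proof of both versions of their Main Theorem. Partial hyperbolicity is read off from one $2\times2$ matrix with non-negative entries. The statements about the measure of the two attracting basins follow from Parseval's identity on horizontal circles. No algebraic geometry, no blow-up of the indeterminacy points and no Koebe distortion theory is needed. The proof shows that the two basins have full measure in every horizontal circle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Lee-Yang zeros}
Consider the ferromagnetic Ising model on a finite graph, with coupling constant $J>0$, external field $h$ and temperature $T$. Up to a monomial factor, its partition function is a polynomial in $z=e^{-h/T}$ and $t=e^{-2J/T}$. Lee and Yang \cite{LY} proved that for $t\in[0,1]$ its zeros in $z$ lie on the unit circle $\T$. Along a growing sequence of graphs, the limiting distribution of these zeros determines the free energy, and hence the phase transitions. There are few lattices for which this distribution is understood at all temperatures.

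\subsection{The diamond lattice}
One of them is the \emph{Diamond Hierarchical Lattice} (DHL) \cite{BO,BZ}. The graph $\Gamma_0$ is an edge, whose ends are called the \emph{poles}. The graph $\Gamma_{n+1}$ joins two poles by two parallel branches, each made of two copies of $\Gamma_n$ in series. As in \cite{BLR1}, the field is counted per edge: an edge with spins $\epsilon,\epsilon'=\pm1$ at its ends has energy $-J\epsilon\epsilon'-h(\epsilon+\epsilon')/2$.

There are $2\cdot4^n$ Lee-Yang zeros for $\Gamma_n$. Let $\mu_t$ be the weak limit of their normalized counting measures. We write $z=e^{i\phi}$, and we let $t_c=0.2955\ldots$ be the real root of $t^3+t^2+3t-1$. The following theorem is due to Bleher, Lyubich and Roeder \cite{BLR1}.

\begin{thmA}
The limit $\mu_t$ exists for every $t\in[0,1]$. For $t<1$ it is absolutely continuous, $d\mu_t=\rho_t\,d\phi/2\pi$. Furthermore:
\begin{enumerate}
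\item If $0\le t<t_c$, then $\rho_t$ is positive and $C^\infty$, and $\rho_0\equiv1$.
\item If $t=t_c$, then $\rho_t$ is positive and $C^\infty$ off $\{0,\pi\}$. Near these two points, $\rho_t\asymp|\phi|^\sigma$ and $\rho_t\asymp|\phi-\pi|^\sigma$ respectively, where $\sigma=0.064\ldots$.
\item If $t_c<t<1$, then $\rho_t$ vanishes on a compact nowhere dense set $K_t\supset\{0,\pi\}$ and is $C^\infty$ on its complement. The Lebesgue measure of $K_t$ is positive and tends to $2\pi$ as $t\to1$. After a change of $K_t$ and $\rho_t$ on a null set, $K_t$ is a Cantor set.
\item The measure $\mu_1$ is purely atomic, with a countable dense set of atoms, and $\mu_t\to\mu_1$ as $t\to1$.
\end{enumerate}
There are circle homeomorphisms $g_t$, $t\in[0,1)$, such that $g_0=\mathrm{id}$ and $\rho_t=(g_t^{-1})'$ a.e. The function $g_t(\phi)$ is $C^1$ in $t$ for every $\phi$, and it is $C^\infty$ in $(\phi,t)$ for $t<t_c$.
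\end{thmA}

In the 2010 version of \cite{BLR1}, the set $K_t$ is called a Cantor set with no mention of a change on a null set. We show in Appendix \ref{app} that such a change is sometimes needed.

\subsection{Dynamics of the renormalization map}
The passage from $\Gamma_n$ to $\Gamma_{n+1}$ is governed by the Migdal-Kadanoff map
\begin{equation}\label{R}
\RR(z,t)=\left(\frac{z^2+t^2}{z^{-2}+t^2},\ \frac{t^2(z+z^{-1})^2}{(1+t^2z^2)(1+t^2z^{-2})}\right).
\end{equation}
Let $\CC=\T\times[0,1]$ and $\T_t=\T\times\{t\}$. The circle $\BB=\T_0$ is the \emph{bottom} of the cylinder $\CC$, and $\TT=\T_1$ is its \emph{top}. The map has two indeterminacy points on $\TT$, but it is a real analytic self-map of $\CC_1=\CC\sm\TT$. The \emph{basins} $\WB$ and $\WT$ consist of the points of $\CC_1$ whose orbits tend to $\BB$ and to $\TT$ respectively.

We keep the terminology of \cite{BLR1}. The map is \emph{partially hyperbolic} if it has an invariant field of horizontal cones whose vectors grow exponentially under iteration. Our cones are
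\[
\KK^h=\bigl\{\,|dt|<\sqrt{1-t^2}\,|d\phi|\,\bigr\}.
\]
A $C^1$ curve in $\CC_1$ is \emph{vertical} if none of its tangent vectors lies in $\KK^h$. It is \emph{proper} if it runs from $\BB$ to $\TT$. A \emph{central foliation} is a foliation of $\CC_1$ by proper vertical curves such that $\RR$ maps each leaf into a leaf. Its \emph{holonomy} $g_t:\BB\to\T_t$ slides points along the leaves.

\begin{thmB}
\leavevmode
\begin{enumerate}
\item[(a)] The map $\RR$ is partially hyperbolic on $\CC_1$, and it has exactly one central foliation $\FF^c$.
\item[(b)] The foliation $\FF^c$ is $C^\infty$ on $\WB$. It is not absolutely continuous on $\WT$: for $t_c<t<1$, the map $g_t^{-1}$ takes the set $\WT\cap\T_t$, which has positive measure, to a null set.
\item[(c)] The preimage under $\RR^n$ of a proper vertical curve consists of $4^n$ proper vertical curves. These preimages converge to $\FF^c$ exponentially fast.
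\item[(d)] The basin $\WB$ is open and dense in $\CC$. The basin $\WT$ has positive area and density $1$ at the top: its measure in $\T_t$ tends to $2\pi$ as $t\to1$. The union of the two basins has full measure in every circle $\T_t$, $t<1$, and hence full area.
\end{enumerate}
\end{thmB}

The last assertion is slightly stronger than the one in \cite{BLR1}, which concerns area only. The holonomy of $\FF^c$ is the family $g_t$ of the physical version.

\subsection{Earlier work}
We know of no proof of the Main Theorem other than the one in \cite{BLR1}. (Section numbers below refer to its 2010 version.) There, the cone field is shown to be invariant by Bezout's Theorem and an analysis of the critical locus, and is then modified near the top. The basin of the top is studied by following horizontal curves past the indeterminacy points. The full area statement rests on a complex extension of the cone field and on the Koebe Distortion Theorem. Later papers treat the zeros in two complex variables \cite{BLR2}, non-analyticity of the complex stable manifold of $\BB$ \cite{KR}, and the Cayley tree \cite{CHJR}. For intertwined basins in general, see \cite{Kan,BM}.

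We quote no result of \cite{BLR1}, but we take several ideas from it:
\begin{itemize}
\item the cone field $\KK^h$, which is the ``algebraic'' one of its \S6, and the factorization of $\RR$ into two simpler maps;
\item the construction of the central direction by contraction of a projective metric (\S7), a method that goes back to Birkhoff \cite{Bi};
\item the observation that the renormalized field is a Blaschke product in $z$ with a zero of order $2^n$ at the origin (\S8);
\item the B\"ottcher coordinate, and the use of a tongue of $\WB$ together with ergodicity of $z\mapsto z^4$ (\S9);
\item the scaling argument for the critical exponent (\S13).
\end{itemize}
The coordinates of \S\ref{sec:cone} were suggested by the geometry of the symmetrized bidisc. Up to constant factors, the functions $e^{i\hat a}$ and $e^{i\hat b}$ that appear there are two of the ``magic functions'' of Agler and Young \cite{AY}.

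As far as we know, the matrix proof of invariance and expansion in \S\ref{sec:cone} and the Fourier arguments in \S\S\ref{sec:high}--\ref{sec:two} are new. The results of \cite{BLR1} that are not part of its Main Theorem, such as local rigidity and the regularity of periodic leaves, are not discussed here.

\subsection{Plan of the paper}
In \S\ref{sec:model} we derive the renormalization formulas. In \S\ref{sec:cone} we pass to coordinates in which the horizontal cone is a quadrant, and obtain partial hyperbolicity from a single inequality. The central foliation is then given by the level curves of an explicit series $\Phi$ (\S\ref{sec:fol}). In \S\ref{sec:low} we show that $\Phi$ is smooth on $\WB$ and sends the rest of the cylinder to a null set.

Sections \ref{sec:high} and \ref{sec:two} replace the hardest part of the original proof. Let $t_n$ be the height of the $n$-th iterate of a point of $\T_t$. We show that $\log t_{n+1}-2\log t_n$ is bounded in $L^2$ and has no Fourier modes below $2^n$. So its integral over any fixed set tends to zero. Off $\WB$ the functions $\log t_n$ are uniformly bounded, and this forces their integrals over $\T_t\sm\WB$ to tend to zero as well. In other words, $t_n\to1$ in measure there.

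In \S\ref{sec:LY} we locate the zeros, compute the critical exponent, and assemble the Main Theorem.

\subsection{Notation}
The unit disk is $\D$, and $m=d\phi/2\pi$. The symbol $\arg$ denotes the principal branch. We write $A\asymp B$ if $A/B$ lies between two positive constants. For $x=(\phi,t)$ we put
\[
\eta=tz,\qquad x_n=\RR^nx=(\phi_n,t_n),\qquad z_n=e^{i\phi_n},\qquad \eta_n=t_nz_n,
\]
and we regard all of these as functions of $x$. Angles are treated as real numbers, by means of the lift (\ref{lift}) of $\RR$ to the strip $\R\times[0,1)$. Finally, $K_t=\T_t\sm\WB$.

\section{The model and its renormalization}\label{sec:model}

After multiplication by $zt^{1/2}$, the Gibbs weights of an edge with spins $++$, $+-$, $--$ are $1$, $tz$, $z^2$. With this normalization, let $U_n,V_n,W_n$ be the partition functions of $\Gamma_n$ with spins $++$, $+-$, $--$ at the poles. The full partition function $Z_n=U_n+2V_n+W_n$ is a polynomial in $z$ of degree $2\cdot4^n$. Summing over the middle spin of each branch gives
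\begin{equation}\label{MK}
U_{n+1}=(U_n^2+V_n^2)^2,\quad V_{n+1}=V_n^2(U_n+W_n)^2,\quad W_{n+1}=(V_n^2+W_n^2)^2 .
\end{equation}

On $\CC_1$ we have $|\eta|=t<1$ and $|1+\eta^2|^2=(1-t^2)^2+4t^2\cos^2\phi$. So (\ref{R}) reads
\begin{equation}\label{lift}
\phi_1=4\phi-2\arg(1+\eta^2),\qquad t_1=\frac{t^2\,|1+z^2|^2}{|1+\eta^2|^2},\qquad 1-t_1=\frac{(1-t^2)^2}{|1+\eta^2|^2}.
\end{equation}
In particular, $\RR(\CC_1)\subset\CC_1$. In the variables $z$ and $\eta$, the same map is
\begin{equation}\label{hol}
z_{n+1}=\frac{z_n^4+\eta_n^2}{1+\eta_n^2},\qquad \eta_{n+1}=\frac{\eta_n^2\,(1+z_n^2)^2}{(1+\eta_n^2)^2}.
\end{equation}
Comparing (\ref{MK}) with (\ref{hol}), we get $(U_n,V_n,W_n)=U_n\cdot(1,\eta_n,z_n^2)$ by induction. Hence
\begin{equation}\label{Z}
Z_n=2\,U_nz_n\,(\cos\phi_n+t_n)\quad\text{on }\CC_1 .
\end{equation}
We also record that $e^{i\phi_1/2}=(z^2+t^2)/|1+\eta^2|$. Taking imaginary parts and using (\ref{lift}), we obtain
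\begin{equation}\label{sines}
t_1\sin^2\phi=t^2\sin^2(\phi_1/2).
\end{equation}

\section{Cone field and horizontal expansion}\label{sec:cone}

\subsection{Null coordinates}
On the strip $|t|<1$, put
\[
t=\sin\theta,\quad |\theta|<\pi/2,\qquad a=\phi+\theta,\qquad b=\phi-\theta .
\]
Then $\KK^h=\{|d\theta|<|d\phi|\}$. For a tangent vector $v$, let
\[
N(v)=\min\{da(v),db(v)\}=d\phi(v)-|d\theta(v)| .
\]
Let $\KK^+=\{v\ne0:N(v)\ge0\}$. This is the closed right half of the horizontal cone, and it is a quadrant in the coordinates $(a,b)$.

By (\ref{lift}) we have $\RR=P\circ S$, where $P(\phi,t)=(2\phi,t^2)$ and $S(\phi,t)=(\hat\phi,\hat t)$, with
\[
\hat\phi=2\phi-\arg(1+\eta^2),\qquad \hat t=\frac{2t\cos\phi}{|1+\eta^2|}\in(-1,1).
\]
The maps $S$ and $P$ correspond to series and parallel connection. We put a hat on every coordinate of the point $S(\phi,t)$.

\begin{lem}\label{lem:DS}
The differential of $S$ is given by
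\[
d\hat a=\frac{(1+\cos b)\,da+(1-\cos a)\,db}{|1-i\eta|^2},\qquad
d\hat b=\frac{(1-\cos b)\,da+(1+\cos a)\,db}{|1+i\eta|^2}.
\]
For $v\in\KK^+$ we have $N(DS\,v)\ge N(v)$ and $d\hat\phi(v)\ge\frac12\,d\phi(v)$. In particular, $DS(\KK^+)\subset\KK^+$.
\end{lem}

\begin{proof}
The number $(1+i\eta)\overline{(1-i\eta)}=1-t^2+2it\cos\phi$ has modulus $|1+\eta^2|$ and positive real part. So its argument is $\hat\theta$, that is, $\hat\theta=\arg(1+i\eta)-\arg(1-i\eta)$. Since $1+\eta^2=(1+i\eta)(1-i\eta)$, it follows that
\[
\hat a=2\phi-2\arg(1-i\eta),\qquad \hat b=2\phi-2\arg(1+i\eta).
\]
Now let $w=te^{i\chi}$ with $\chi=\phi\mp\pi/2$, so that $w=\mp i\eta$. Then
\begin{align*}
|1+w|^2\;d\bigl(2\phi-2\arg(1+w)\bigr)&=2(1+t\cos\chi)\,d\phi-2\sin\chi\,dt\\
&=\bigl(1+\sin(\theta-\chi)\bigr)\,da+\bigl(1+\sin(\theta+\chi)\bigr)\,db .
\end{align*}
This gives the two formulas.

All four coefficients are non-negative. Since $\cos b-\cos a=2t\sin\phi$, the two row sums are
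\[
\frac{2\pm2t\sin\phi}{1+t^2\pm2t\sin\phi}\ge1 .
\]
This proves the first inequality. Both denominators are at most $4$, so $d\hat a+d\hat b\ge\frac12(da+db)$ on $\KK^+$. This is the second inequality.
\end{proof}

The map $P$ is even simpler. Differentiating $\sin\theta_1=\sin^2\hat\theta$, we get
\begin{equation}\label{DP}
d\phi_1=2\,d\hat\phi,\qquad d\theta_1=2\kappa\,d\hat\theta,\qquad \kappa=\frac{\hat t}{\sqrt{1+\hat t^{\,2}}},\qquad |\kappa|\le\frac1{\sqrt2}.
\end{equation}

\subsection{Expansion}

\begin{thm}\label{thm:exp}
The differential $D\RR$ maps $\KK^+$ into $\KK^+\cap\KK^h$. Everywhere on $\CC_1$,
\begin{equation}\label{exp}
\di_\phi\phi_n\ge2^n,\qquad\text{and}\qquad d\phi_n(v)\ge2^{n-3}\,d\phi(v)\quad\text{for }v\in\KK^+ .
\end{equation}
Thus $\RR$ is partially hyperbolic on $\CC_1$.
\end{thm}

\begin{proof}
Let $v\in\KK^+$. By (\ref{DP}) and Lemma \ref{lem:DS},
\[
N(D\RR\,v)\ \ge\ 2\,d\hat\phi(v)-\sqrt2\,|d\hat\theta(v)|\ \ge\ \max\bigl\{2N(v),\ \tfrac14\,d\phi(v)\bigr\}\ >\ 0 .
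\]
Iterate this, using $d\phi\ge N$ and $N(\di_\phi)=1$, to get (\ref{exp}). The Euclidean length of a vector $v\in\KK^+$ lies between $d\phi(v)$ and $\sqrt2\,d\phi(v)$, so horizontal vectors grow exponentially.
\end{proof}

\subsection{The central direction}
A non-zero covector that is non-negative on $\KK^+$ has the form $c\,(d\phi+s\,d\theta)$ with $c>0$ and $|s|\le1$. We call $s$ its \emph{slope}. The covector is strictly positive on $\KK^+$ exactly when $|s|<1$. Let $I_n(x)\subset[-1,1]$ be the set of slopes at $x$ of the pullbacks by $\RR^n$ of all such covectors at $x_n$. These intervals decrease with $n$.

\begin{lem}\label{lem:slope}
The length of $I_n(x)$ is $O(2^{-n/2})$, uniformly on $\CC_1$. The common point $s(x)$ of these intervals depends continuously on $x$.
\end{lem}

\begin{proof}
Give $(-1,1)$ the hyperbolic metric $ds/(1-s^2)$. Pullback by $P$ multiplies slopes by $\kappa$. It takes $[-1,1]$ into $[-1/\sqrt2,1/\sqrt2]$, and it contracts the metric by a factor of at least $\sqrt2$. Pullback by $S$ acts on slopes by a linear fractional map, possibly constant. This map takes $(-1,1)$ into itself, because $DS(\KK^+)\subset\KK^+$, so it does not expand the metric. This proves the bound. The slope of $d\phi_n$ is continuous and lies in $I_n(x)$, so $s$ is a uniform limit of continuous functions.
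\end{proof}

\section{The central foliation}\label{sec:fol}

\subsection{B\"ottcher coordinate}
By (\ref{lift}), the limit
\begin{equation}\label{Phi}
\Phi=\lim_{n\to\infty}4^{-n}\phi_n=\phi-\frac12\sum_{n\ge0}4^{-n}\arg(1+\eta_n^2)
\end{equation}
exists uniformly on the strip. So $\Phi$ is continuous. Since each argument is less than $\pi/2$ in absolute value,
\begin{equation}\label{Phi2}
\Phi\circ\RR=4\Phi,\qquad |4^n\Phi-\phi_n|\le\pi/3 .
\end{equation}
The function $\Phi-\phi$ is odd and $\pi$-periodic in $\phi$. It vanishes for $t=0$ and for $\phi\in\frac\pi2\Z$.

For two points $x=(\phi,t)$ and $x'=(\phi',t)$ at the same height, (\ref{exp}) and (\ref{Phi2}) give
\begin{equation}\label{sep}
2^n|\phi-\phi'|\ \le\ |\phi_n(x)-\phi_n(x')|\ \le\ 4^n|\Phi(x)-\Phi(x')|+2\pi/3\qquad(n\ge0).
\end{equation}
Hence $\Phi(\cdot,t)$ is injective, and so it is the lift of a circle homeomorphism. We define $g_t$ to be its inverse. Then $g_0=\mathrm{id}$, and (\ref{sep}) shows that the family $\{g_t\}_{t<1}$ is equicontinuous. Let
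\[
L_\psi=\{\Phi=\psi\}=\{(g_t(\psi),t):0\le t<1\}.
\]
These curves partition $\CC_1$, and $\RR(L_\psi)\subset L_{4\psi}$.

\subsection{Pullbacks of vertical curves}
A proper vertical curve is a $C^1$ graph $\phi=\gamma(t)$, $0\le t<1$, with $|d\gamma/d\theta|\le1$. Such a graph extends continuously to the top, and $\phi$ varies by at most $\pi/2$ along it.

\begin{thm}\label{thm:fol}
The curves $L_\psi$ form a central foliation $\FF^c$, and there is no other. For any proper vertical curve $\gamma$, the set $\RR^{-n}\gamma$ consists of $4^n$ disjoint proper vertical curves. Each of them is uniformly $2\pi2^{-n}$-close to a leaf of $\FF^c$, and each leaf is uniformly $2\pi2^{-n}$-close to one of them.
\end{thm}

\begin{proof}
Let $F_n=\phi_n-\gamma(t_n)$, so that $\RR^{-n}\gamma=\{F_n\in2\pi\Z\}$. The covector $dF_0$ is non-negative on $\KK^+$. So its pullback $dF_n$ has $\di_\phi F_n>0$, and its slope lies in $I_n$. Also $F_n(\phi+2\pi,t)=F_n(\phi,t)+2\pi4^n$. Therefore each level set $\{F_n=2\pi j\}$ is a $C^1$ graph $\phi=\gamma_{n,j}(t)$ over $[0,1)$, with $-d\gamma_{n,j}/d\theta\in I_n\subset[-1,1]$. On the cylinder this gives exactly $4^n$ disjoint proper vertical curves.

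Suppose that $|4^n\psi-2\pi j-\gamma(0)|\le\pi$. Every $j$ admits such a $\psi$, and every $\psi$ admits such a $j$. On $\gamma_{n,j}$ the function $\phi_n$ is within $\pi/2$ of $2\pi j+\gamma(0)$. On $L_\psi$ it is within $\pi/3$ of $4^n\psi$. So the first inequality in (\ref{sep}) yields
\[
|\gamma_{n,j}(t)-g_t(\psi)|\le2^{-n}\,(\pi+\pi/2+\pi/3)<2\pi2^{-n}\qquad(0\le t<1).
\]

Fix $\psi$ and let $n\to\infty$, choosing $j=j(n)$ as above. By Lemma \ref{lem:slope}, the derivatives $d\gamma_{n,j}/d\theta$ converge locally uniformly to $-s(g_t(\psi),t)$. Hence $L_\psi$ is a proper vertical $C^1$ curve, tangent to the continuous line field $d\phi+s\,d\theta=0$. The map $(\phi,t)\mapsto(\Phi,t)$ is a homeomorphism of $\CC_1$ that straightens these curves. So they form a central foliation, with holonomy $g_t$.

Finally, let $L$ be a leaf of any central foliation. Since $\RR^nL$ lies in a vertical curve, $\phi_n$ varies by at most $\pi/2$ on $L$. So $\Phi=\lim4^{-n}\phi_n$ is constant on $L$, and $L$ is one of the $L_\psi$.
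\end{proof}

\section{Low temperature dynamics}\label{sec:low}

\subsection{The basin of the bottom}
By the last formula in (\ref{lift}),
\begin{equation}\label{q}
t_1\le q(t):=\frac{4t^2}{(1+t^2)^2}.
\end{equation}
For $0<t<1$, equality holds exactly when $\phi\in\pi\Z$. On $[0,1]$ we have
\[
0\le q'(t)=\frac{4}{1+t^2}\cdot\frac{2t}{1+t^2}\cdot\frac{1-t^2}{1+t^2}\le2,
\]
because the squares of the last two factors add up to $1$. Moreover,
\[
q(t)-t=\frac{t(1-t)(t^3+t^2+3t-1)}{(1+t^2)^2}.
\]
So the iterates of $q$ tend to $0$ on $[0,t_c)$ and to $1$ on $(t_c,1]$. We conclude:

\begin{lem}\label{lem:basin}
The basin $\WB$ equals $\bigcup_n\{t_n<t_c\}$, and so it is open. The set $K_t$ is empty for $t<t_c$, equals $\{0,\pi\}$ for $t=t_c$, and contains $\{0,\pi\}$ for $t>t_c$.
\end{lem}

\subsection{Smoothness}

\begin{prop}\label{prop:smooth}
On $\WB$, the function $\Phi$ is $C^\infty$ and $d\Phi$ is strictly positive on $\KK^+$.
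\end{prop}

\begin{proof}
Since $\Phi=4^{-n}\Phi\circ\RR^n$ and $D\RR(\KK^+)\subset\KK^+$, it is enough to work near $\BB$. The function
\[
\alpha=\arg(1+\eta^2)=\frac1{2i}\log\frac{1+t^2e^{2i\phi}}{1+t^2e^{-2i\phi}}
\]
and the map $\RR$ extend holomorphically to the convex domain $\Omega=\{|\operatorname{Im}\phi|<1,\ |t|<r\}\subset\mathbb C^2$, if $r\in(0,1)$ is small. We choose $r$ and constants $C,\Lambda>1$ so that $Cr<1/2$, the bounds $|\alpha|,|t_1|\le C|t|^2$ hold on $\Omega$, and $\RR$ is $\Lambda$-Lipschitz on $\Omega$.

Let $x$ be a real point with $0\le t<r/2$. Its orbit stays real and below height $r/2$. So the complex ball of radius $\Lambda^{-n}r/2$ about $x$ stays in $\Omega$ for $n$ iterations. On this ball we have $C|t_n|\le2^{-2^n}$, and hence $|\alpha\circ\RR^n|\le2^{-2^n}$. By the Cauchy estimates, the derivatives of order $k$ of $\alpha\circ\RR^n$ at $x$ are $O_k(\Lambda^{kn}2^{-2^n})$. These bounds are summable in $n$, so the series (\ref{Phi}) is $C^\infty$ for $t<r/2$.

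Each of its terms is $O(t^2)$, so $d\Phi=d\phi$ on $\BB$. By continuity, $d\Phi$ is positive on $\KK^+$ near $\BB$.
\end{proof}

\subsection{Almost every leaf lies in the basin}

\begin{prop}\label{prop:null}
There is a compact null set $E\subset\T$ such that $L_\psi\subset\WB$ for all $\psi\notin E$. Consequently, for every $t<1$, the set $K_t$ is nowhere dense and $m(g_t^{-1}K_t)=0$.
\end{prop}

\begin{proof}
At the point of $L_\psi$ of height $t$, we have $\phi=g_t(\psi)$ and $\phi_1=g_{t_1}(4\psi)$. The family $\{g_t\}$ is equicontinuous and fixes $\pi/2$ and $2\pi$. So, as $\psi\to\pi/2$, we have $\phi\to\pi/2$ and $\phi_1\to2\pi$ uniformly along $L_\psi$. By (\ref{sines}), $t_1\to0$ uniformly along $L_\psi$. Hence there is an open arc $\Upsilon$ about $\pi/2$ such that $L_\psi\subset\WB$ for $\psi\in\Upsilon$.

Let $E$ be the set of $\psi$ whose orbit under $\psi\mapsto4\psi$ never enters $\Upsilon$. It is compact, and it is null because this map is ergodic for $m$. If $\psi\notin E$, then $\RR^nL_\psi\subset L_{4^n\psi}\subset\WB$ for some $n$. Thus $K_t\subset g_t(E)$, which gives the last assertion.
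\end{proof}

\section{High temperature dynamics}\label{sec:high}

In this section and the next we fix $t\in(0,1)$. We regard $z_n$, $\eta_n$ and $t_n$ as functions of $z\in\T$, and we identify $\T_t$ with $\T$. Norms are taken in $L^2(m)$.

\subsection{Extension to the disk}

\begin{lem}\label{lem:disk}
The functions $z_n$ and $\eta_n$ extend holomorphically to a neighborhood of $\overline\D$. The extensions are real on the real axis, vanish at $0$ to order at least $2^n$, and have modulus less than $1$ in $\D$.
\end{lem}

\begin{proof}
This is clear for $z_0=z$ and $\eta_0=tz$. Assume it for $n$. On $\T$ we have $|\eta_n|=t_n<1$, so $|\eta_n|<1$ on $\overline\D$. Hence the denominators in (\ref{hol}) do not vanish on $\overline\D$, and (\ref{hol}) defines real-symmetric extensions of $z_{n+1}$ and $\eta_{n+1}$. They vanish at $0$ to order at least $2^{n+1}$. Their moduli are at most $1$ on $\T$, so the Maximum Principle gives the last property.
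\end{proof}

Consider the following functions on $\T$:
\[
X_n=\log|1+z_n^2|,\qquad Y_n=\log|1+\eta_n^2| .
\]

\begin{lem}\label{lem:fourier}
We have $\|X_n\|,\|Y_n\|\le\pi/2$, and $X_n,Y_n\to0$ weakly in $L^2(m)$. The Poisson integral of $Y_n$ is non-negative at every point $r\in(0,1)$.
\end{lem}

\begin{proof}
Let $f$ be $z_n^2$ or $\eta_n^2$. By Lemma \ref{lem:disk}, the function $\log(1+f)=\sum_{k\ge2^n}c_kz^k$ is holomorphic in $\D$, and its imaginary part is bounded by $\pi/2$. By Parseval's identity, its real and imaginary parts have the same $L^2$ norm on each circle $|z|=r<1$. Hence $\frac12\sum|c_k|^2\le(\pi/2)^2$, and $\log(1+f)$ lies in the Hardy space $H^2$.

A function in $H^2$ has radial limits a.e. Its Taylor series is the Fourier series of these limits, and the function is their Poisson integral \cite{Du}. So $\log|1+f|$ has norm at most $\pi/2$ on $\T$, and its Fourier coefficients vanish for $|k|<2^n$. This implies weak convergence to $0$. The Poisson integral of $Y_n$ at $r$ equals $\log(1+\eta_n(r)^2)$, which is non-negative because $\eta_n(r)$ is real.
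\end{proof}

\subsection{A criterion for attraction to the top}
Let
\[
\ell_n=\log\frac1{4(1-t_n)},\qquad \Sigma_n=\sum_{j\ge0}2^{-j}\,Y_{n+j}.
\]
Since $Y_k\le\log2$, the series has a sum in $[-\infty,\infty)$ at every point. It also converges in $L^2$, and
\begin{equation}\label{Sigma}
\|\Sigma_n\|\le\pi .
\end{equation}

\begin{lem}\label{lem:trap}
If $\ell_n(x)+\Sigma_n(x)>0$ for some $n$, then $x\in\WT$.
\end{lem}

\begin{proof}
By (\ref{lift}), $1-t_{k+1}\le4(1-t_k)^2/|1+\eta_k^2|^2$. That is, $\ell_{k+1}\ge2\ell_k+2Y_k$. By induction,
\[
2^{-k}\ell_{n+k}\ \ge\ \ell_n+\sum_{j<k}2^{-j}Y_{n+j}.
\]
The right side tends to $\ell_n+\Sigma_n>0$. So $\ell_{n+k}\to\infty$, which means that $t_{n+k}\to1$.
\end{proof}

\subsection{Measure of the basin of the top}

\begin{prop}\label{prop:top}
If $t_c<t<1$, then $m(\WT\cap\T_t)>0$. If $3/4<t<1$, then
\[
m(\T_t\sm\WT)\le\frac{\pi^2}{\log^2\bigl(4(1-t)\bigr)} .
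\]
\end{prop}

\begin{proof}
Let $t>t_c$. At $z=1$ we have $t_n=q^n(t)\to1$, so we can fix $n$ with $\ell_n(1)>0$. Since $\ell_n$ is continuous on $\T$, its Poisson integral is positive at some point $r\in(0,1)$ close to $1$. By Lemma \ref{lem:fourier}, the Poisson integral of $\Sigma_n$ at $r$ is non-negative. Hence $\ell_n+\Sigma_n>0$ on a set of positive measure, and Lemma \ref{lem:trap} applies.

If $t>3/4$, then $\ell_0$ is a positive constant, and $\T_t\sm\WT\subset\{\Sigma_0\le-\ell_0\}$. The bound follows from (\ref{Sigma}) and Chebyshev's inequality.
\end{proof}

\section{The two basins have full measure}\label{sec:two}

\begin{thm}\label{thm:two}
For every $t\in[0,1)$, almost every point of $K_t$ belongs to $\WT$.
\end{thm}

\begin{proof}
Since $K_0$ is empty, we may assume that $t>0$. By Lemma \ref{lem:basin}, we have $t_c\le t_n<1$ on $K_t$ for all $n$. So the numbers
\[
A_n=\int_{K_t}\log t_n\,dm
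\]
are bounded. By (\ref{lift}), $\log t_{n+1}=2\log t_n+2X_n-2Y_n$. Integrating over $K_t$ and using the weak convergence in Lemma \ref{lem:fourier}, we get
\[
A_{n+1}=2A_n+o(1).
\]
Hence $\limsup|A_n|=2\limsup|A_n|$, and so $A_n\to0$. Since $\log t_n<0$, it follows that $t_n\to1$ in measure on $K_t$. Equivalently, $\ell_n\to\infty$ in measure on $K_t$.

Let $M>0$. By Lemma \ref{lem:trap} and (\ref{Sigma}),
\begin{align*}
m(K_t\sm\WT)&\le m(K_t\cap\{\ell_n\le M\})+m\{\Sigma_n\le-M\}\\
&\le m(K_t\cap\{\ell_n\le M\})+\pi^2/M^2 .
\end{align*}
Let $n\to\infty$, and then $M\to\infty$.
\end{proof}

\section{Lee-Yang distributions and the critical exponent}\label{sec:LY}

\subsection{The limiting distribution}

\begin{prop}\label{prop:mu}
For $t\in[0,1)$ the limit $\mu_t$ exists and equals $(g_t)_*m$. It is absolutely continuous, with density $\rho_t=\di_\phi\Phi$ on $\T_t\sm K_t$ and $\rho_t=0$ on $K_t$.
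\end{prop}

\begin{proof}
As $\phi$ runs from $0$ to $2\pi$, the function $\phi_n$ increases from $0$ to $2\pi4^n$. Since $0\le t_n<1$, the function $\cos\phi_n+t_n$ changes sign on each of the arcs
\[
\{j\pi<\phi_n<(j+1)\pi\},\qquad 0\le j<2\cdot4^n .
\]
By (\ref{Z}), each arc contains a zero of $Z_n$. Since $\deg Z_n=2\cdot4^n$, this accounts for all the zeros.

By (\ref{Phi2}), the value of $\Phi$ at the $j$-th zero is $j\pi4^{-n}+O(4^{-n})$. These values equidistribute with respect to $m$. Applying the continuous map $g_t$, we get $\mu_t=(g_t)_*m$. Now $\mu_t(K_t)=0$ by Proposition \ref{prop:null}. Off $K_t$, the distribution function $\Phi(\cdot,t)/2\pi$ of $\mu_t$ is smooth by Proposition \ref{prop:smooth}.
\end{proof}

\subsection{The critical exponent}
The point $\beta_c=(0,t_c)$ is fixed by $\RR$. By (\ref{lift}), $d\phi_1=\lambda\,d\phi$ at $\beta_c$, where
\[
\lambda=\frac4{1+t_c^2}=3.678\ldots.\qquad\text{Put}\qquad \sigma=\frac{\log4}{\log\lambda}-1=0.0643\ldots.
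\]
Let $\theta_c=\arcsin t_c$.

\begin{prop}\label{prop:crit}
Let $x=(\phi,t)$ satisfy $|\theta-\theta_c|\le|\phi|$, with $\phi\neq0$ sufficiently small. Then $x\in\WB$, and
\[
d\Phi_x(v)\asymp|\phi|^\sigma\,d\phi(v)\qquad\text{for }v\in\KK^+ .
\]
The same holds near $(\pi,t_c)$, with $\phi-\pi$ in place of $\phi$.
\end{prop}

\begin{proof}
By the symmetries of $\RR$, it is enough to treat small $\phi>0$. The point $x$ is joined to $\beta_c$ by a curve with tangent vectors in $\KK^+$, namely a straight segment in the coordinates $(\phi,\theta)$. The images of this curve have the same property, so $|\theta_k-\theta_c|\le\phi_k$ for all $k$. Therefore, as long as $\phi_k$ is small,
\[
d\phi_{k+1}(v)=\lambda\bigl(1+O(\phi_k)\bigr)\,d\phi_k(v),\qquad \phi_{k+1}=\lambda\bigl(1+O(\phi_k)\bigr)\,\phi_k .
\]

Fix $\delta\in(0,\pi/8)$ so small that both factors lie in $[3,4]$ whenever $\phi_k\le\delta$. Let $n$ be the first time at which $\phi_n>\delta$. Then $\phi_n\le4\delta$ and $\sum_{k<n}\phi_k\le2\delta$. Multiplying the relations above, we get
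\[
\phi\asymp\lambda^{-n},\qquad d\phi_n(v)\asymp\lambda^n\,d\phi(v).
\]
By (\ref{q}) and the bound $0\le q'\le2$,
\[
t_n\le q^n(t_c+\phi)\le t_c+2^n\phi=t_c+O\bigl((2/\lambda)^n\bigr).
\]
By Lemma \ref{lem:basin}, the rectangle $[\delta,4\delta]\times[0,t_c+\varepsilon]$ lies in $\WB$ for some $\varepsilon>0$. If $\phi$ is small, then $n$ is large and $x_n$ lies in this rectangle. There $d\Phi\asymp d\phi$ on $\KK^+$, by Proposition \ref{prop:smooth} and compactness. Hence
\[
d\Phi_x(v)=4^{-n}\,d\Phi_{x_n}(D\RR^nv)\asymp(\lambda/4)^n\,d\phi(v)\asymp\phi^\sigma\,d\phi(v).\qedhere
\]
\end{proof}

\subsection{Infinite temperature}

\begin{prop}\label{prop:one}
The limit $\mu_1$ exists. It gives mass $4^{-k}$ to each root of $z^{2^k}=-1$, $k\ge1$, and no mass to the rest of $\T$. Moreover, $\mu_t\to\mu_1$ weakly as $t\to1$.
\end{prop}

\begin{proof}
For $t=1$, equations (\ref{MK}) give $(U_n,V_n,W_n)=U_n\cdot(1,z^{2^n},z^{2^{n+1}})$ and $U_{n+1}=U_n^4\,(1+z^{2^{n+1}})^2$. So
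\[
Z_n=(1+z^{2^n})^2\prod_{k=1}^n(1+z^{2^k})^{2\cdot4^{n-k}} .
\]
The proportion of the zeros that lie at a given root of $z^{2^k}=-1$ tends to $4^{-k}$. These masses add up to $\sum_k2^k4^{-k}=1$. This proves the first two assertions.

If $z$ is not one of these roots, then $\eta_n\to z^{2^n}$ as $t\to1$, by (\ref{hol}). By dominated convergence in (\ref{Phi}),
\[
\Phi(\phi,t)\to\phi-\frac12\sum_{n\ge0}4^{-n}\arg\bigl(1+z^{2^{n+1}}\bigr).
\]
The limit is monotone and increases by $2\pi$ over a period. It jumps by $2\pi4^{-k}$ at each root of $z^{2^k}=-1$. These jumps add up to $2\pi$, so the limit is $2\pi$ times the distribution function of $\mu_1$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of the dynamical version]
Parts (a) and (c) are Theorems \ref{thm:exp} and \ref{thm:fol}.

On $\WB$, the foliation $\FF^c$ is defined by the $C^\infty$ submersion $\Phi$, by Proposition \ref{prop:smooth}. For $t>t_c$, the set $\WT\cap\T_t$ has positive measure by Proposition \ref{prop:top}. It lies in $K_t$, so its image under $g_t^{-1}$ is null by Proposition \ref{prop:null}. This proves (b).

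The basin $\WB$ is open by Lemma \ref{lem:basin} and dense by Proposition \ref{prop:null}. The rest of (d) follows from Proposition \ref{prop:top}, Theorem \ref{thm:two} and Fubini's Theorem.
\end{proof}

\begin{proof}[Proof of the physical version]
Proposition \ref{prop:mu} gives existence and absolute continuity of $\mu_t$ for $t<1$. Since $\mu_t=(g_t)_*m$, it also gives $\rho_t=(g_t^{-1})'$ a.e. By Proposition \ref{prop:smooth}, $\rho_t$ is positive and $C^\infty$ off $K_t$.

Part (1) now follows from Lemma \ref{lem:basin} and $g_0=\mathrm{id}$. Part (2) follows from Lemma \ref{lem:basin} and Proposition \ref{prop:crit}, applied with $t=t_c$ and $v=\di_\phi$. Part (4) is Proposition \ref{prop:one}.

For part (3), the set $K_t$ is compact, contains $\{0,\pi\}$ and is nowhere dense, by Lemma \ref{lem:basin} and Proposition \ref{prop:null}. It contains $\WT\cap\T_t$, so Proposition \ref{prop:top} gives the claims about its measure. To obtain a Cantor set, list the isolated points $p_1,p_2,\dots$ of $K_t$, if there are any. For each $j$, adjoin to $K_t$ a null Cantor set that contains $p_j$ and has diameter less than $2^{-j}$. The union is compact and perfect. It differs from $K_t$ by a null set, so it contains no interval. Set $\rho_t=0$ on the added points.

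Finally, $g_t(\phi)$ is $C^1$ in $t$ by Theorem \ref{thm:fol}. For $t<t_c$ it is $C^\infty$ in both variables, by Proposition \ref{prop:smooth} and the Inverse Function Theorem.
\end{proof}

\appendix

\section{Isolated zeros of the density}\label{app}

The set $K_t=\T_t\sm\WB$ itself need not be a Cantor set. Define $t_*$ and $\phi_*\in(\pi/4,\pi/2)$ by
\[
\frac{2t_*^2}{1+t_*^2}=t_c,\qquad \cos2\phi_*=-t_*^2 .
\]
Then $t_*=0.416\ldots>t_c$. At the point $x_*=(\phi_*,t_*)$, the number $z^2+t^2$ lies on the positive imaginary axis, so $\phi_1=\pi$. By (\ref{sines}), $t_1=t_*^2/\sin^2\phi_*=t_c$. Thus $\RR x_*=(\pi,t_c)$, and $x_*\in K_{t_*}$.

By Theorem \ref{thm:exp}, the image of $\T_{t_*}$ is a curve through $(\pi,t_c)$ with tangent vectors in $\KK^+$, and $\di_\phi\phi_1>0$. So Proposition \ref{prop:crit} applies to the images of the points of $\T_{t_*}$ near $x_*$. It shows that $\phi_*$ is an isolated point of $K_{t_*}$ and that
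\[
\rho_{t_*}(\phi)\asymp|\phi-\phi_*|^\sigma\quad\text{near }\phi_* .
\]
In particular, no version of the density is smooth near $\phi_*$. Hence the change on a null set in part (3) of the physical version cannot be avoided. The word ``Cantor'' no longer appears in the abstract of the journal version of \cite{BLR1}.

\renewcommand\refname{References: dynamics and analysis}
\renewcommand\refname{References: statistical mechanics}
\end{document}
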